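# The star product on ℂPⁿ is the Wick product with a new parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Brischle, Emmrich and Waldmann found a closed formula for a star product on $\mathbb{CP}^n$ and proved that it is a reduction of the Wick product on $\mathbb C^{n+1}\setminus\{0\}$. We give a short, self-contained proof of their full theorem. The Wick product of functions on $\mathbb{CP}^n$ already satisfies their formula, provided the deformation parameter is taken to be $\lambda$ times the Wick inverse of $|z|^2$. Associativity is therefore inherited from a subalgebra and needs no reduction procedure. The statements about reduction then follow from one commutation relation.

## 1. The theorem

We first recall the definitions that enter the statement. All functions are smooth and complex-valued.

**The Wick product.** On $X=\mathbb C^{n+1}\setminus\{0\}$ put $x=\sum_k|z^k|^2$. The Wick product on $C^\infty(X)[[\lambda]]$ is

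$$
F*G=\sum_{s\ge0}\frac1{s!}\Big(\frac\lambda x\Big)^{s}M_s(F,G),\qquad
M_s(F,G)=x^s\sum_{i_1,\dots,i_s}
\frac{\partial^sF}{\partial z^{i_1}\cdots\partial z^{i_s}}\,
\frac{\partial^sG}{\partial\bar z^{i_1}\cdots\partial\bar z^{i_s}} .
\tag{1}
$$

It has unit $1$ and is associative. Indeed, by the Leibniz rule both bracketings of $F*G*H$ equal the restriction to the diagonal of $e^{\lambda(P_{12}+P_{13}+P_{23})}F(z_1)G(z_2)H(z_3)$, where $P_{ab}=\sum_k\partial^2/\partial z_a^k\partial\bar z_b^k$.

The $U(1)$-invariant functions on $X$ are the functions of $(x,[z])\in\mathbb R^+\times\mathbb{CP}^n$. We identify functions on $\mathbb{CP}^n$ with their pull-backs to $X$, and set

$$
\mathcal B=C^\infty(\mathbb{CP}^n)[[\lambda]]\ \subset\ \mathcal A^0=C^\infty(\mathbb R^+\times\mathbb{CP}^n)[[\lambda]] .
$$

Each $M_s$ commutes with pull-back by $z\mapsto wz$ for $w\in\mathbb C^\times$. Hence $\mathcal A^0$ is a subalgebra for $*$, and $M_s$ restricts to $C^\infty(\mathbb{CP}^n)$. By the chain rule in affine charts, this restriction (called $\tilde M_s$ in [1]) is a bidifferential operator.

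**Classical reduction.** The momentum map of the circle action is $J=-x/2$. Fix $\mu<0$ and put $c=-2\mu$. For $F\in\mathcal A^0$ let $F_\mu=F|_{x=c}\in\mathcal B$. The Poisson bracket on $X$ and the Marsden–Weinstein reduced bracket on $\mathbb{CP}^n$ are given by

$$
\tfrac i2\{F,G\}=\frac{M_1(F,G)-M_1(G,F)}{x},\qquad
\{\phi,\psi\}_\mu=\{\phi,\psi\}\big|_{x=c}.
\tag{2}
$$

**The modified product.** Define polynomials $S_r(x,\alpha)$ by

$$
\exp\Big(\frac x\lambda\big(\log(1+\lambda\alpha)-\lambda\alpha\big)\Big)=1+\sum_{r\ge1}\lambda^rS_r(x,\alpha).
$$

Put $S=\mathrm{id}+\sum_{r\ge1}\lambda^rS_r(x,\partial_x)$, with the derivatives written on the right. This is the operator of [1] with $D=1$, the case assumed in their main theorem. We use only its definition, which says that

$$
Se^{\alpha x}=(1+\lambda\alpha)^{x/\lambda}\qquad(\alpha\in\mathbb R).
\tag{3}
$$

Since $S=\mathrm{id}+O(\lambda)$, it is a bijection of $\mathcal A^0$. Since $S_r(x,0)=0$, it is the identity on $\mathcal B$. Define

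$$F\mathbin{\tilde*}G=S(S^{-1}F*S^{-1}G).$$

Let $\mathcal J_\mu$ and $\tilde{\mathcal J}_\mu$ be the two-sided ideals generated by $J-\mu=-\frac12(x-c)$ in $(\mathcal A^0,*)$ and $(\mathcal A^0,\tilde*)$ respectively.

**Theorem 1** (Bordemann–Brischle–Emmrich–Waldmann [1, Theorem 4.2]).

(i) *The formula*

$$
\phi*^\mu\psi=\phi\psi+\sum_{r=1}^\infty\Big(\frac{\lambda}{-2\mu}\Big)^r\sum_{s=1}^r\sum_{k=1}^s
\frac{(-1)^{r-k}k^{r-1}}{s!\,(s-k)!\,(k-1)!}\,M_s(\phi,\psi)
\tag{4}
$$

*defines a star product on $\mathbb{CP}^n$ with first order commutator $\frac i2\{\phi,\psi\}_\mu$.*

(ii) *For all $F,G\in\mathcal A^0$, one has $(F\mathbin{\tilde*}G)_\mu=F_\mu*^\mu G_\mu$.*

(iii) *There are isomorphisms of $\mathbb C[[\lambda]]$-algebras*

$$
(\mathcal B,*^\mu)\cong(\mathcal A^0,\tilde*)/\tilde{\mathcal J}_\mu\cong(\mathcal A^0,*)/\mathcal J_\mu .
$$

As in [1], a star product is an associative $\mathbb C[[\lambda]]$-bilinear deformation of the pointwise product by bidifferential operators, with unit $1$, for which complex conjugation is an antilinear involution.

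## 2. Earlier proofs and what is new

The original proof [1] computes the Wick product with an arbitrary radial function. It then solves a functional equation, by way of a second order differential equation, to show that $S$ makes radial functions multiply pointwise. Finally it computes $Sx^{-r}$, decomposes $\mathcal A^0$ as a direct sum, and passes to the quotient. Schmitt and Schötz [5] also proceed through $S$ and reduction, in arbitrary signature.

The simplest earlier derivation of the formula that I know is Schirmer's [2, §§2–3], which avoids $S$ and extends to Grassmannians. He iterates Hadamard's lemma to construct a decomposition $\mathcal A^0=\mathcal B\oplus\mathcal J_\mu$, proves its uniqueness, and computes the projection of $x^{-r}$ recursively. This yields (i) and the quotient by $\mathcal J_\mu$, but does not treat $\tilde*$. Glößner [3] also recovers (4) from a recursively constructed projection, and deformed restriction maps of this kind are developed in general in [4]. Explicit star products on $\mathbb{CP}^n$ have also been obtained by solving the recursions of Karabegov's method [6].

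The reduction proofs all construct a map from $\mathcal A^0$ down to $\mathcal B$ and deduce associativity from its properties. We instead use a map in the opposite direction, which is just substitution into power series. This gives two simplifications.

1. **Part (i) needs no reduction.** The proof uses no equivalence transformation, ideal, projection, direct sum decomposition or Hadamard lemma. One identity, (7) below, gives the coefficients and associativity together. It also shows that the star product algebra is a subalgebra of the Wick algebra (Theorem 2).
2. **Parts (ii) and (iii) need no theory of radial functions.** They follow from one commutation relation, which we check directly from (3). No functional or differential equation is solved, and no projection is constructed recursively.

Several ingredients have precedents. Omori, Maeda, Miyazaki and Yoshioka [7] used dilation-invariant elements of the Wick algebra of $\mathbb C^2$ to construct noncommutative spheres. Guillemin [8] used the inverse of the circle generator as a deformation parameter in the Toeplitz calculus. I have not seen either idea used to prove Theorem 1.

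The partial fractions below and the one use of Hadamard's lemma are as in [1]. The induction for (7) is the counterpart, before reduction, of the recursions in [1, 2]. Relation (9) is itself known: it follows from [1, §3], and [3, Lemma 1] has an analogue. No result of these papers is assumed.

## 3. Proof of (i)

### The coefficients

Let $\nu$ be a formal variable and put

$$
a_0=1,\qquad a_s(\nu)=\prod_{k=1}^s\frac{\nu}{1+k\nu}=\nu^s+O(\nu^{s+1}).
$$

Define a $\mathbb C[[\nu]]$-bilinear product on $C^\infty(\mathbb{CP}^n)[[\nu]]$ by

$$
\phi\star\psi=\sum_{s\ge0}\frac{a_s(\nu)}{s!}\,M_s(\phi,\psi).
\tag{5}
$$

For $s\geq1$, partial fractions in the variable $1/\nu$ give

$$
a_s(\nu)=\sum_{k=1}^s\frac{(-1)^{k-1}}{(k-1)!\,(s-k)!}\,\frac{\nu}{1+k\nu}
=\sum_{r\ge1}\nu^r\sum_{k=1}^s\frac{(-1)^{r-k}k^{r-1}}{(k-1)!\,(s-k)!}.
$$

The terms with $r<s$ vanish because $a_s=O(\nu^s)$. So (4) is exactly (5) with $\nu=\lambda/c$.

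### Associativity

**Theorem 2.** *The algebra $(C^\infty(\mathbb{CP}^n)[[\nu]],\star)$ is isomorphic over $\mathbb C$ to a subalgebra of the Wick algebra, namely the set of all series $\sum_s(\lambda/x)^s\phi_s$ with $\phi_s\in C^\infty(\mathbb{CP}^n)$. In particular, $\star$ is associative.*

*Proof.* The vector fields $\sum_k z^k\partial/\partial z^k$ and $\sum_k\bar z^k\partial/\partial\bar z^k$ annihilate functions of $[z]$ and send $x$ to $x$. So both act on $\mathcal A^0$ as $x\partial_x$. When one factor in (1) is $x$, only the terms $s=0,1$ survive. Therefore

$$
x*F=F*x=xF+\lambda x\,\partial_xF\qquad(F\in\mathcal A^0).
\tag{6}
$$

Thus $x$ is central in $(\mathcal A^0,*)$. It is also invertible, because $x*(1/x)=1-\lambda/x$ has a Wick inverse given by the geometric series.

Let $t$ be $\lambda$ times the Wick inverse of $x$. Then $t$ is central and $t=\lambda/x+O(\lambda^2)$. For $a\in\mathbb C[[\nu]]$, write $a(t)$ for the result of replacing each $\nu^k$ by the Wick power $t^{*k}$. This converges $\lambda$-adically.

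For $\phi\in C^\infty(\mathbb{CP}^n)$ put $F_s=(\lambda/x)^s\phi$. By (6),

$$(x+s\lambda)*F_s=\lambda F_{s-1}\qquad(s\ge1).$$

Multiplying by the Wick inverse of $x$ gives $(1+st)*F_s=t*F_{s-1}$. By induction on $s$,

$$
\boxed{\ (\lambda/x)^s\,\phi=a_s(t)*\phi\ }
\tag{7}
$$

Now define

$$
\Phi\Big(\sum_k\nu^k\phi_k\Big)=\sum_kt^{*k}*\phi_k .
$$

For $\phi,\psi\in C^\infty(\mathbb{CP}^n)$, inserting (7) into (1) gives

$$
\phi*\psi=\sum_{s\ge0}\frac{1}{s!}\,a_s(t)*M_s(\phi,\psi)=\Phi(\phi\star\psi).
\tag{8}
$$

Since $t$ is central, it follows that

$$\Phi(\nu^j\phi)*\Phi(\nu^k\psi)=t^{*(j+k)}*\Phi(\phi\star\psi)=\Phi\big((\nu^j\phi)\star(\nu^k\psi)\big).$$

Summing over $j$ and $k$ shows that $\Phi$ is multiplicative. It is injective, because a series with lowest term $\nu^k\phi_k$ is sent to one with lowest term $\lambda^kx^{-k}\phi_k$. Hence $\star$ is associative.

Finally, since $a_s=\nu^s+O(\nu^{s+1})$, every element of $C^\infty(\mathbb{CP}^n)[[\nu]]$ can be written as $\sum_sa_s(\nu)\phi_s$. So (7) identifies the image of $\Phi$. ∎

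### The remaining axioms

The coefficients of (4) are bidifferential, and the term of order zero is $\phi\psi$. For $s\ge1$, $M_s$ vanishes when either argument is constant, so $1$ is the unit. The coefficients are real and $\overline{M_s(\phi,\psi)}=M_s(\bar\psi,\bar\phi)$, so $\overline{\phi*^\mu\psi}=\bar\psi*^\mu\bar\phi$. By (2), the coefficient of $\lambda$ in the commutator is

$$
\frac{M_1(\phi,\psi)-M_1(\psi,\phi)}{c}=\tfrac i2\{\phi,\psi\}_\mu .
$$

This proves (i). ∎

## 4. Proof of (ii) and (iii)

**A commutation relation.** By (3),

$$
S(x+\lambda x\partial_x)e^{\alpha x}
=(1+\lambda\alpha)\,\partial_\alpha Se^{\alpha x}
=(1+\lambda\alpha)\,\partial_\alpha(1+\lambda\alpha)^{x/\lambda}
=x\,Se^{\alpha x}.
$$

Each $\lambda$-coefficient of $S\circ(x+\lambda x\partial_x)-xS$ is a finite sum $\sum_jp_j(x)\partial_x^j$. It annihilates every $e^{\alpha x}$, so $\sum_jp_j(x)\alpha^j=0$ for all $\alpha$, and every $p_j$ is zero. By (6), this means

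$$
S(x*F)=x\,SF\qquad(F\in\mathcal A^0).
\tag{9}
$$

Define $\rho:\mathcal A^0\to\mathcal B$ by $\rho F=(SF)_\mu$. This map is $\mathbb C[[\lambda]]$-linear, hence $\lambda$-adically continuous, and it is the identity on $\mathcal B$.

**The kernel of $\rho$.** Hadamard's formula

$$
F-F_\mu=(x-c)\int_0^1(\partial_xF)\big(c+\tau(x-c),[z]\big)\,d\tau
$$

shows that $F\mapsto F_\mu$ has kernel $(x-c)\mathcal A^0$. Since $x$ is central, $\mathcal J_\mu=(x-c)*\mathcal A^0$. By (9), the bijection $S$ maps this ideal onto $(x-c)\mathcal A^0$. Hence $\ker\rho=\mathcal J_\mu$.

**Multiplicativity of $\rho$.** By (9), $\rho(x*F)=c\,\rho F$. Since $x*t=\lambda$, this gives $\rho(t*F)=(\lambda/c)\,\rho F$. So $\rho\circ\Phi$ is the substitution $\nu=\lambda/c$.

Applying $\rho$ to (8) now gives $\rho(\phi*\psi)=\phi*^\mu\psi$ for $\phi,\psi\in C^\infty(\mathbb{CP}^n)$. By $\mathbb C[[\lambda]]$-bilinearity the same holds for $\phi,\psi\in\mathcal B$.

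For $F,G\in\mathcal A^0$, the elements $F-\rho F$ and $G-\rho G$ lie in the two-sided ideal $\ker\rho$. Therefore

$$
\rho(F*G)=\rho(\rho F*\rho G)=\rho F*^\mu\rho G .
\tag{10}
$$

**Conclusion.** Equation (10), applied to $S^{-1}F$ and $S^{-1}G$, is statement (ii).

It also shows that $\rho$ is a surjective homomorphism with kernel $\mathcal J_\mu$, so $(\mathcal A^0,*)/\mathcal J_\mu\cong(\mathcal B,*^\mu)$. By the definition of $\tilde*$, the map $S$ is an isomorphism $(\mathcal A^0,*)\to(\mathcal A^0,\tilde*)$. It fixes $x-c$, by (9) with $F=1$, and so carries $\mathcal J_\mu$ onto $\tilde{\mathcal J}_\mu$. The two quotients are therefore isomorphic, which proves (iii). ∎

## 5. Remarks

**The parameter $\lambda/x$.** At the end of their §2, the authors of [1] consider using $\lambda/x$ as a new formal parameter in (1). They reject this because radial functions do not multiply pointwise under $*$, and introduce $S$ to repair the defect. Theorem 2 shows that it is enough to expand in Wick powers of $t$ instead of pointwise powers of $\lambda/x$. Up to the factors $1/s!$, the coefficients in (4) are the entries of this change of basis.

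**Radial functions.** If $R$ depends only on $x$, then $R_\mu$ is constant for every $\mu$. Applying (ii) for all $\mu<0$ gives $R\mathbin{\tilde*}F=F\mathbin{\tilde*}R=RF$ for $F\in\mathcal A^0$. This is the main input to the original proof [1, Theorem 3.2], and here it is a corollary.

**Other signatures.** Choose signs $\varepsilon_k=\pm1$, not all negative. Put $x=\sum_k\varepsilon_k|z^k|^2$ and $X=\{x>0\}$. Insert the factor $\varepsilon_{i_1}\cdots\varepsilon_{i_s}$ in $M_s$ and the factor $\varepsilon_k$ in $P_{ab}$, and replace $\mathbb{CP}^n$ by its open subset $X/\mathbb C^\times$. Equation (6) still holds because $\varepsilon_k^2=1$, and every other step is unchanged. This proves the noncompact version sketched in [1, §5], and its analogue in every signature (compare [5]). The signs $(+,-,\dots,-)$ give the ball $SU(1,n)/S(U(1)\times U(n))$.

## References

[1] M. Bordemann, M. Brischle, C. Emmrich, S. Waldmann, *Phase space reduction for star-products: an explicit construction for* $\mathbb{CP}^n$, Lett. Math. Phys. 36 (1996), 357–371. arXiv:q-alg/9503004.

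[2] J. Schirmer, *A star product for complex Grassmann manifolds*, arXiv:q-alg/9709021 (1997).

[3] P. Glößner, *Star product reduction for coisotropic submanifolds of codimension 1*, arXiv:math/9805049 (1998).

[4] M. Bordemann, H.-C. Herbig, S. Waldmann, *BRST cohomology and phase space reduction in deformation quantization*, Comm. Math. Phys. 210 (2000), 107–144. arXiv:math/9901015.

[5] P. Schmitt, M. Schötz, *Wick rotations in deformation quantization*, arXiv:1911.12118 (2019).

[6] A. Sako, T. Suzuki, H. Umetsu, *Explicit formulae for noncommutative deformations of* $\mathbb{CP}^N$ *and* $\mathbb{CH}^N$, arXiv:1204.4030 (2012).

[7] H. Omori, Y. Maeda, N. Miyazaki, A. Yoshioka, *Noncommutative 3-sphere: a model of noncommutative contact algebras*, J. Math. Soc. Japan 50 (1998), 915–943.

[8] V. Guillemin, *Star products on compact pre-quantizable symplectic manifolds*, Lett. Math. Phys. 35 (1995), 85–89.
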